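\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{nota}[prop]{Notation}
\numberwithin{equation}{prop}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
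\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Existence of N\'eron models over spherically complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a spherically complete field with a valuation of rank one, $\O$ its valuation ring and $k$ its residue field, which may be imperfect. Suppose first that the value group is divisible. We prove that the kernel of a homomorphism of smooth commutative $\O$-group schemes, if its generic fibre is smooth, has its residually separable points covered by one smooth scheme of finite presentation. This replaces N\'eron's smoothening process, and implies that every abelian variety over $K$ has a N\'eron model. For an arbitrary value group, we show that all abelian varieties over $K$ have N\'eron models if and only if this group is discrete or divisible.
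\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\O$ be a valuation ring with fraction field $K$, residue field $k$ and value group $\Gamma$, and let $A$ be an abelian variety over $K$. For $\Gamma\simeq\Z$, N\'eron constructed a smooth model of $A$ to which every morphism from the generic fibre of a smooth $\O$-scheme extends (see \cite{BLR}). The construction starts with a smoothening process, which terminates because each step lowers a non-negative integer.

Kaib and Werner \cite{KW} recall the question of whether N\'eron models exist over arbitrary valuation rings. They give a positive answer in some cases where $k$ is algebraically closed, in particular when $K$ is algebraically closed \cite[Corollary 5.9]{KW}. For an algebraically closed field of rank one, the formal identity component goes back to Bosch and L\"utkebohmert \cite{BL}. Following Hrushovski and Rideau-Kikuchi \cite{HR}, Halevi obtains smooth group models by model theory, under a finite generation hypothesis \cite[Proposition 4.7]{Hal}. The difficulty comes from abelian varieties which need a wild extension to become semistable. These occur even when $K$ is spherically complete and $\Gamma$ is divisible, if $k$ is imperfect. A singular model must then be smoothened, and when $\Gamma$ is dense the successive gains may form a convergent series.

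The aim of this paper is to answer the question for spherically complete fields of rank one, of any characteristic and with any residue field: \emph{all abelian varieties over such a field have N\'eron models if and only if $\Gamma$ is discrete or divisible} (Theorem \ref{criterion}). The main point is existence for divisible $\Gamma$ (Theorem \ref{main}). We also answer the question for all henselian fields of rank one with perfect residue field (Corollary \ref{perfect}). The cases left open are listed in \ref{open}.

\bigskip
The paper is organised as follows. The first section fixes the definitions and gathers some facts on smooth and semiabelian schemes over valuation rings. We introduce \emph{test rings}, which play the role of the extensions of ramification index one in the discrete theory.

In the second section we treat systems of additive equations modulo an element of $\O$ dividing the residue characteristic $p$. We let the smoothening run for infinitely many steps. It is a contraction of ratio $1/p$ on a space of norms, and we show that its fixed point is a lattice. The iteration is modelled on the computation of the largest controlled invariant subspace in linear control theory \cite{Won}. For earlier work on additive polynomials in several variables over valued fields, see \cite{DK}.

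The third section treats the kernel of a homomorphism of smooth commutative group schemes, by d\'evissage to the additive case. A parametrization of the approximate solutions is replaced by a sum of many copies of itself, which makes the next congruence additive. The precision then grows by a fixed amount at each step, so finitely many steps suffice.

In the last section we write $A$ as the fixed locus of a Galois group acting on a Weil restriction, as Edixhoven does in the tame case \cite{Edi}. The third section provides a distinguished valuation on $K(A)$. The functions which are integral for it define the identity component, in the spirit of \cite{HR,Hal}. We then add the other components and describe the obstruction to existence.

\bigskip
\noindent\textbf{Notation and conventions.}
From now on $K$ is henselian for a non-trivial valuation $v\colon K\to\R\cup\{\infty\}$. We write $\O$, $\m$, $k$, $\Gamma$ for its valuation ring, maximal ideal, residue field and value group. A strict henselization of $\O$ is denoted by $\O^{\sh}$, and its fraction field by $K^{\sh}$. For a finite extension $L$ we use $\O_L$ and $k_L$. The letters $c,d$ denote non-zero elements of $\m$. For a vector $x$, $v(x)$ is the minimum of the values of its entries. For a vector or a matrix, the exponent $(p)$ means that each entry is raised to the power $p$. Smooth schemes are locally of finite presentation, and $\O(X)$ is the ring of functions on $X$. We use the limit arguments of \cite[\S8]{EGA} freely.

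\section{Definitions, reminders and complements}

\subsection{N\'eron models, norms, test rings}

\begin{defi}
A \emph{N\'eron model} of an abelian variety $A$ over $K$ is a smooth separated $\O$-scheme $\cN$ with generic fibre $A$ such that, for every smooth $\O$-scheme $T$, every $K$-morphism $T_K\to A$ extends uniquely to an $\O$-morphism $T\to\cN$.
\end{defi}

Such a model is unique and is a group scheme. We cannot ask it to be quasi-compact: for a Tate curve of parameter $q$, the components of the special fibre are indexed by $\Gamma/\Z v(q)$.

\begin{vide}\label{norms}
A \emph{norm} on $K^n$ is a function $\nu\colon K^n\to\R\cup\{\infty\}$, finite outside $0$, such that $\nu(ax)=v(a)+\nu(x)$ and $\nu(x+y)\geq\min(\nu(x),\nu(y))$. A \emph{lattice} is a free $\O$-submodule $\Lambda\subset K^n$ of rank $n$. It defines a norm $\nu_\Lambda$, the minimum of the values of the coordinates in a basis of $\Lambda$.

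Suppose that $K$ is spherically complete, that is, every chain of balls has non-empty intersection. Then every norm has an orthogonal basis, and every subspace has an orthogonal complement \cite[\S2.4]{BGR}. So the finite values of a norm lie in finitely many classes modulo $\Gamma$, and a norm with values in $\Gamma$ is of the form $\nu_\Lambda$.
\end{vide}

\begin{defi}
A \emph{test ring} is a strictly henselian valuation ring $V$ of rank one which dominates $\O$ and whose residue field $k_V$ is separable over $k$ (not necessarily algebraic).
\end{defi}

\begin{lemm}\label{finite}
Suppose that $K$ is spherically complete and $\Gamma$ is divisible. Let $L/K$ be a finite extension, $V$ be either $\O$ or a test ring, and $V_L=\O_L\otimes_\O V$.
\begin{enumerate}
\item $\O_L$ is finite free over $\O$ and $\O_L/\m\O_L=k_L$. In particular $K$ is defectless.
\item For $y\in V_L$, $e\in V$ and $n\geq1$, we have $y^n\in e^nV_L$ if and only if $y\in eV_L$.
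\item $V_L$ is a finite product of valuation rings.
\end{enumerate}
\end{lemm}

\begin{proof}
The valuation of $L$ is a norm with values in $\Gamma$, which gives (1). So $V_L$ is finite free over $V$, and its special fibre $k_L\otimes_kk_V$ is reduced. Every non-zero $y\in V_L$ can be written $ay_0$, where $a\in V$ and $y_0$ has non-zero reduction. Then $y_0^n$ has non-zero reduction too, whence (2). As $V$ is henselian, $V_L$ is a product of local rings. The special fibre of each factor is a field, so each of its elements is the product of an element of $V$ and a unit. This gives (3).
\end{proof}

\subsection{Gauss points and two lifting lemmas}

\begin{defi}
\begin{enumerate}
\item A scheme over a valuation ring of rank one is \emph{elementary} if it is smooth, affine and integral, with integral special fibre.
\item A flat integral $\O$-scheme $X$ is \emph{of Gauss type} if its special fibre is irreducible, the local ring at the generic point $\xi$ of this fibre is a valuation ring of rank one, and for all $c$ the map $\O(X')/c\to\O_{X,\xi}/c$ is injective for every affine open $X'$ containing $\xi$. We call $\O_{X,\xi}$ the \emph{Gauss ring} of $X$.
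\end{enumerate}
\end{defi}

It suffices to check the injectivity on affine opens covering the special fibre. A smooth scheme over a valuation ring is normal, so its special fibre is covered by elementary opens.

\begin{lemm}\label{gauss}
Let $V$ be a valuation ring of rank one dominating $\O$. An elementary $V$-scheme $T$ is of Gauss type, and its Gauss ring has the same value group as $V$. If $V$ is $\O$ or a test ring, the strict henselization of the Gauss ring is a test ring.
\end{lemm}

\begin{proof}
Near $\xi$, the scheme $T$ is \'etale over $\A^n_V$. Hence $\O_{T,\xi}$ is local-\'etale over the ring of the usual Gauss valuation, and is a valuation ring with the same value group. Its residue field is separable over $k_V$. A function on $T$ which does not vanish at $\xi$ is a non-zero-divisor on the special fibre, hence on $T\otimes V/c$ by \cite[11.3.7]{EGA}. This gives the injectivity.
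\end{proof}

\begin{vide}\label{gauss-cons}
Let $X$ be of Gauss type. The definition has the following consequences.
\begin{enumerate}
\item If $X'$ is an open containing $\xi$, a function on $X'_K$ which belongs to $\O_{X,\xi}$ is regular on $X'$. Indeed, it is locally of the form $a/c$ with $a$ regular.
\item Two morphisms from $X$ to a separated $\O$-scheme are congruent modulo $c$ as soon as they are so on the strict henselization of the Gauss ring.
\end{enumerate}
\end{vide}

\begin{lemm}\label{lift}
Let $W$ and $Y$ be smooth schemes of finite presentation over $\O$ and $\O/d$ respectively, and let $\varphi\colon Y\to W$ be an $\O$-morphism. There are a smooth $\O$-scheme $Z$ of finite presentation and a morphism $Z\to W$ such that, for every test ring $V$, the image of $Z(V)$ is
\[
\{w\in W(V)\ :\ (w\bmod d)\in\varphi(Y(V/d))\}.
\]
\end{lemm}

\begin{proof}
Since $V/d$ is local, we may replace $Y$ by the members of a finite open covering. So we may assume that $W$ is affine with an \'etale morphism $x\colon W\to\A^n_\O$, and that $Y$ is the reduction of a smooth affine $\O$-scheme $\widetilde Y$. Lift $x\circ\varphi$ to $y\colon\widetilde Y\to\A^n_\O$ and put
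\[
Z_1=\{(a,s,w)\in\widetilde Y\times\A^n\times W\ :\ x(w)=y(a)+ds\}.
\]
This scheme is \'etale over $\widetilde Y\times\A^n$. Modulo $d$, the equation $w=\varphi(a)$ defines an open subscheme of $Z_1$, because $x$ is \'etale. Let $Z$ be obtained from $Z_1$ by removing the rest of the special fibre. A $V$-point of $Z$ satisfies $w\equiv\varphi(a)$ modulo $d$. Conversely, suppose that $w\equiv\varphi(\bar a)$ with $\bar a\in Y(V/d)$. As $V$ is henselian, $\bar a$ lifts to $a\in\widetilde Y(V)$, and we take $s=(x(w)-y(a))/d$.
\end{proof}

The next lemma is a form of the implicit function theorem of Tougeron and Elkik \cite{Elk}.

\begin{lemm}\label{implicit}
Let $\varphi\colon X\to Y$ be a morphism of affine $\O$-schemes of finite type, and let $e\in X(\O)$ be such that $\varphi_K$ is smooth at $e_K$. There is $c$ with the following property. Let $Z$ be a smooth affine $\O$-scheme and $y\colon Z\to Y$ a morphism congruent to $\varphi(e)$ modulo $c$. Then there are an affine \'etale $Z$-scheme $Z'$ and a morphism $x\colon Z'\to X$ with $\varphi\circ x=y$, such that every $z\in Z(V)$ with $y(z)=\varphi(e)$, where $V$ is a test ring, lifts to $z'\in Z'(V)$ with $x(z')=e$.
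\end{lemm}

\begin{proof}
Embed $X$ in $Y\times\A^n$ so that $e=(\varphi(e),0)$, and let $I\subset\O(Y)[T_1,\dots,T_n]$ be its ideal. After renumbering the variables, smoothness gives $F=(F_1,\dots,F_r)$ in $I^r$ and $u\in\O(Y)[T]$ such that $u(e)\neq0$, $uI_K\subset(F)_K$, and the matrix $J=(\partial F_i/\partial T_j(e))_{i,j\leq r}$ has determinant $\delta\neq0$. Choose $a\in\O\setminus\{0\}$ with $v(a)>\max(v(\delta),v(u(e)))$, and then $c$ with $v(c)>v(a\delta)$.

Substitute $y$ and $T=(at_1,\dots,at_r,0,\dots,0)$. Then $F\equiv aJt$ modulo $(a^2,c)$. Hence $a^{-1}J^{-1}F=t+G(t)$, where $G$ has coefficients in $\m\O(Z)$. Also $u=u(e)u_1$ with $u_1\equiv1$ modulo $\m$. Let $Z'$ be the open part of $\{t+G(t)=0\}\subset Z\times\A^r$ on which $u_1$ and the Jacobian of these equations are invertible. It is \'etale over $Z$. The ideal $I$ vanishes on $Z'_K$, hence on $Z'$, and this defines $x$. If $y(z)=\varphi(e)$, we take $z'=(z,0)$.
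\end{proof}

\subsection{Semiabelian schemes}

\begin{vide}\label{semistable}
We use semistable reduction in the following form. \emph{If $A$ is a principally polarized abelian variety over $K$, there is a finite Galois extension $L/K$ such that $A_L$ extends to a quasi-projective semiabelian scheme over $\O_L$.} Indeed, let $n\geq3$ be invertible in $k$. The moduli space with full level $n$ structure has a proper compactification which carries a semiabelian scheme \cite[IV.5.7, IV.6.7]{FC}. We apply the valuative criterion over $K(A[n])$, and enlarge the field separably so that the point obtained lifts to an \'etale chart. Over a normal base, a smooth group scheme with connected fibres is locally quasi-projective \cite[V.3.14]{Ray}.
\end{vide}

\begin{lemm}\label{semiab}
Let $V$ be a valuation ring with fraction field $F$, and $\cB$ a semiabelian $V$-scheme with proper generic fibre. Let $T$ be a smooth separated $V$-scheme of finite presentation, with connected fibres and with a section $t$. Every $F$-morphism $g\colon T_F\to\cB_F$ with $g(t)=0$ extends to $T\to\cB$.
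\end{lemm}

\begin{proof}
The fibres of $T$ are geometrically connected. By a limit argument we may replace $V$ by a normal domain $R$ of finite type over $\Z$. At a prime of height one, $\cB$ is the identity component of the classical N\'eron model \cite[7.4/3]{BLR}. Since $g(t)=0$ and the fibres of $T$ are connected, the rational map $g\colon T\dashrightarrow\cB$ is defined at all points of codimension at most one.

We now follow the proof of Weil's extension theorem. Consider the rational map $w=g\circ p_1-g\circ p_2$ on the normal scheme $T\times_RT$. Locally on $\Spec R$, the unit section lies in an affine open $\Omega\subset\cB$. The locus $D$ where $w$ is not a morphism to $\Omega$ is the union of the polar loci of finitely many rational functions, so it has pure codimension one. The diagonal $\Delta$ is a local complete intersection, so every component of $D\cap\Delta$ has codimension at most one in $\Delta$. But $D\cap\Delta$ lies in the locus where $g$ is undefined. Hence it is empty.

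It follows that $g=w(-,t)$ is defined on a neighbourhood of $t$, and such a neighbourhood is dense in every fibre. An $R$-rational map from a smooth scheme to a smooth separated group scheme which is defined in codimension one is defined everywhere \cite[4.4/1]{BLR}.
\end{proof}

\section{Additive equations}

In this section and the next, $K$ is spherically complete, $\Gamma$ is divisible and $k$ has characteristic $p>0$.

\subsection{A contraction on lattices}

\begin{nota}
Fix $d$ with $p\in d\O$, and two $r\times n$ matrices $P,Q$ over $\O$. For a lattice $\Lambda\subset\O^n$, and for $V$ equal to $\O$ or a test ring, put $\Lambda_V=\Lambda\otimes_\O V$ and
\[
\Theta_V(\Lambda)=\{x\in V^n\ :\ Qx^{(p)}\in P\Lambda_V+dV^r\},\qquad\Theta=\Theta_\O .
\]
\end{nota}

\begin{lemm}\label{theta}
The set $\Theta(\Lambda)$ is a lattice, and $\Theta_V(\Lambda)=\Theta(\Lambda)_V$.
\end{lemm}

\begin{proof}
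After a change of basis of $\O^r$, we have $P\Lambda+d\O^r=\bigoplus_ie_i^p\O$ with $e_i^p$ dividing $d$. Here we use the divisibility of $\Gamma$. Let $L/K$ be a finite extension containing $p$-th roots $\rho_{ij}$ of the entries of $Q$. In $V_L$ we have
\[
(Qx^{(p)})_i\equiv\Big(\sum_j\rho_{ij}x_j\Big)^p\pmod p,
\]
and $V\cap e_i^pV_L=e_i^pV$. By \ref{finite}, $\Theta_V(\Lambda)$ is therefore the kernel of the linear map
\[
V^n\longrightarrow\bigoplus_iV_L/e_iV_L,\qquad x\longmapsto\Big(\sum_j\rho_{ij}x_j\Big)_i .
\]
This map is obtained from the one for $V=\O$ by flat base change. For $V=\O$ its target is a finitely presented torsion module. Since $\O$ is coherent, the kernel is finitely generated of rank $n$, so it is a lattice.
\end{proof}

\begin{prop}\label{fixed}
There is a lattice $\Lambda\subset\O^n$ with $\Theta(\Lambda)=\Lambda$ such that, for every test ring $V$, every $x\in V^n$ satisfying $Px+Qx^{(p)}\equiv0$ modulo $d$ belongs to $\Lambda_V$.
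\end{prop}

\begin{proof}
For a norm $\nu$ on $K^n$, consider the quotient norm on $K^r$
\[
\nu^\sharp(z)=\max\{\min(\nu(y),v(w))\ :\ y\in K^n,\ w\in K^r,\ z=Py+dw\}.
\]
The maximum exists because the kernel of $(y,w)\mapsto Py+dw$ has an orthogonal complement. Define a function on $K^n$ by
\begin{equation}\label{theta-norm}
\theta(\nu)(x)=\min\Big(v(x),\ \frac1p\,\nu^\sharp(Qx^{(p)})\Big).
\end{equation}
If $|\nu-\mu|\leq\varepsilon$ outside $0$, then $|\theta(\nu)-\theta(\mu)|\leq\varepsilon/p$ outside $0$. For a lattice $\Lambda\subset\O^n$, the function $\theta(\nu_\Lambda)$ takes its values in $\Gamma$, increases by $v(a)$ when $x$ is multiplied by $a$, and is non-negative exactly on $\Theta(\Lambda)$. Hence it equals $\nu_{\Theta(\Lambda)}$.

Put $\Lambda_0=\O^n$ and $\Lambda_{i+1}=\Theta(\Lambda_i)$. By the above, the norms $\nu_{\Lambda_i}$ converge uniformly outside $0$ to a norm $\nu$ with $\theta(\nu)=\nu$. Let $E\subset\R/\Gamma$ be the set of classes of the finite values of $\nu$. It is finite by \ref{norms}. The finite values of $\nu^\sharp$ have their classes in $E\cup\{0\}$. So (\ref{theta-norm}) gives
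\[
pE\subset E\cup\{0\}.
\]
Now $\R/\Gamma$ is a $\Q$-vector space. If $E$ contained an element $\epsilon\neq0$, it would contain the infinitely many elements $p^j\epsilon$. Hence $\nu$ takes its values in $\Gamma$, and $\nu=\nu_\Lambda$ for a lattice $\Lambda$. We have $\Lambda\subset\O^n$ because $\nu\leq v$, and $\Theta(\Lambda)=\Lambda$.

Let $x$ be as in the statement. If $x\in(\Lambda_i)_V$, then $x\in\Theta_V(\Lambda_i)=(\Lambda_{i+1})_V$. So $x$ lies in every $(\Lambda_i)_V$. For each $c$ we have $c\Lambda_i\subset\Lambda$ when $i$ is large, whence $cx\in\Lambda_V$. Since $v(c)$ is arbitrarily small and $V$ has rank one, $x\in\Lambda_V$.
\end{proof}

\subsection{Smooth parametrization of the solutions}

\begin{prop}\label{additive}
Suppose that $p\in d\O$. Let $X\subset\A^m_{\O/d}$ be defined by finitely many additive polynomials $\sum_{i,j}a_{ij}T_i^{p^j}$. There are a smooth affine $\O/d$-scheme $Y$ and a morphism $Y\to X$ such that $Y(V/d)\to X(V/d)$ is surjective for every test ring $V$.
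\end{prop}

\begin{proof}
Introducing new variables for the powers $T_i^{p^j}$, we may assume that $X$ is given by $Px+Qx^{(p)}=0$, for matrices $P,Q$ which we lift to $\O$. Let $M$ be a matrix whose columns form a basis of the lattice $\Lambda$ of \ref{fixed}. Since $\Lambda=\Theta(\Lambda)$, there is a matrix $C$ over $\O$ with $QM^{(p)}\equiv-PMC$ modulo $d$. For $x=My$ we get the identity
\begin{equation}\label{identity}
Px+Qx^{(p)}\equiv PM(y-Cy^{(p)})\pmod d .
\end{equation}
Let $D$ be a matrix whose columns form a basis of the lattice $\{y\in\O^n:PMy\in d\O^r\}$, and put
\[
Y=\{(y,w)\in\A^{2n}_{\O/d}\ :\ y-Cy^{(p)}=Dw\}.
\]
The projection to $w$ is \'etale, so $Y$ is smooth. By (\ref{identity}), the formula $(y,w)\mapsto My$ defines a morphism $Y\to X$. Take a point of $X(V/d)$ and lift it to $x\in V^n$. By \ref{fixed}, $x=My$ with $y\in V^n$. By (\ref{identity}) and the flatness of $V$ over $\O$, the vector $y-Cy^{(p)}$ lies in $DV^n$. So the point comes from $Y(V/d)$.
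\end{proof}

\section{Kernels of homomorphisms of smooth commutative groups}

\subsection{Linearization by sums}

\begin{lemm}\label{sums}
Let $k_0$ be a field of characteristic $p$, $Z_0=\Spec B$ a non-empty smooth affine $k_0$-scheme, and $\Sigma$ a finite subset of $B$. There exist
\begin{itemize}
\item functions $u_1,\dots,u_m\in B$ whose $k_0$-span contains $\Sigma$,
\item a smooth subgroup $\U\subset\mathbb G_a^m$, defined by additive polynomials, through which $u=(u_1,\dots,u_m)$ factors,
\item an integer $N\geq1$ and a non-empty open $W_0\subset Z_0^N$,
\end{itemize}
such that the morphism $\sigma\colon W_0\times Z_0\to\U$, $(z_1,\dots,z_{N+1})\mapsto\sum_au(z_a)$, is smooth.
\end{lemm}

\begin{proof}
We begin with the degree contraction used by Anderson \cite{And}. As $B$ is smooth, the kernel of $\mathrm d\colon B\to\Omega^1_{B/k_0}$ is $B'=k_0B^p$, and $B$ is finite and faithfully flat over $B'$. Choose a $B'$-linear retraction $\rho\colon B\to B'$. Fix generators $x_1,\dots,x_s$ of $B$, and let $B_{\leq\delta}$ be the span of the monomials of degree at most $\delta$. There is $\delta_0$ such that $\rho(x^\gamma)\in k_0(B_{\leq\delta_0})^p$ whenever all the exponents $\gamma_i$ are less than $p$. Since $\rho(x^{p\beta+\gamma})=x^{p\beta}\rho(x^\gamma)$, we get
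\[
\rho(B_{\leq\delta})\subset k_0(B_{\leq\delta/p+\delta_0})^p .
\]
Take $\delta$ so large that $E=B_{\leq\delta}$ contains $\Sigma$ and $\delta/p+\delta_0\leq\delta$. Then $E\cap B'\subset k_0E^p$.

Choose a basis $u_1,\dots,u_m$ of $E$ such that $u_1,\dots,u_l$ is a basis of $E\cap B'$. For $i\leq l$ write $u_i=\sum_ja_{ij}u_j^p$ with $a_{ij}\in k_0$. Let $\U$ be defined by the equations $T_i=\sum_ja_{ij}T_j^p$ for $i\leq l$. It is smooth, $u$ factors through it, and its cotangent bundle is free on $\mathrm dT_{l+1},\dots,\mathrm dT_m$.

The forms $\mathrm du_{l+1},\dots,\mathrm du_m$ are linearly independent over $k_0$, hence over its algebraic closure. So there are geometric points $z_1,\dots,z_N$ such that no non-trivial linear combination of these forms vanishes at all of them. Thus the open $W_0\subset Z_0^N$ on which the forms $\sum_{a\leq N}p_a^*\mathrm du_i$, $i>l$, are pointwise independent is non-empty. On $W_0\times Z_0$ the forms $\sigma^*\mathrm dT_i$, $i>l$, are pointwise independent, so $\sigma$ is smooth.
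\end{proof}

\subsection{D\'evissage into additive equations}

Let $q\colon\cG\to\cG'$ be a homomorphism of smooth separated commutative $\O$-group schemes of finite presentation.

\begin{defi}
Suppose given a subgroup $H(V)\subset\cG(V)$ for each test ring $V$. We say that $H$ is \emph{parametrized} if there are a smooth $\O$-scheme $Z$ of finite presentation and a morphism $f\colon Z\to\cG$ with $f(Z(V))=H(V)$ for all $V$. We may always take for $Z$ a finite disjoint union of elementary schemes. For each $c$ we put
\[
H_c(V)=\{g\in\cG(V)\ :\ q(g)\equiv0\bmod c\}.
\]
\end{defi}

If $f$ parametrizes $H$ and $H\subset H_c$, then the morphism $q\circ f$ is zero modulo $c$, by \ref{gauss} and \ref{gauss-cons}.

\begin{lemm}\label{start}
There are $c$ and a parametrized $H$ such that $(\ker q)(V)\subset H(V)\subset H_c(V)$ for every test ring $V$.
\end{lemm}

\begin{proof}
Let $N=\ker q_k$. Let $N^\sharp$ be the geometrically reduced closed subscheme of $N$ which has the same points over a separable closure of $k$. It is a smooth subgroup \cite[C.4.1]{CGP}.

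Cover $\cG$ by finitely many affine opens $\Spec C$. In each $C_k$ we construct a chain of ideals, starting from the ideal $I_0$ of $N$. If $C_k/I_j$ is not geometrically reduced, then $(C_k/I_j)\otimes_kk^{1/p}$ has a non-zero element whose $p$-th power is zero. This gives a relation
\[
\sum_le_lb_l^p\in I_j,
\]
where the $e_l\in k$ are linearly independent over $k^p$ and the $b_l\in C_k$ are not all in $I_j$. Let $I_{j+1}$ be generated by $I_j$ and the $b_l$. A point with values in a separable extension of $k$ which kills $I_j$ also kills $I_{j+1}$. Since $C_k$ is noetherian, the chain ends with the ideal of $N^\sharp$. Let $n$ bound the lengths of all these chains.

Lift the $e_l$ to $\O$ and the $b_l$ to $C$. Let $\widetilde I_0\subset C$ be the ideal of $\ker q$, and define $\widetilde I_{j+1}$ by adjoining to $\widetilde I_j$ the lifts of the $b_l$ of step $j$. The field $k$ is the filtered colimit of the rings $\O/c$. So there is $c_0$ such that $N^\sharp$ extends to a smooth closed subgroup scheme $N'$ of $(\ker q)\otimes\O/c_0$, the last ideal of each chain defines $N'$ modulo $c_0$, and all the relations $\sum_le_lb_l^p\in\widetilde I_j+c_0C$ hold.

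Let $V$ be a test ring. The residues of the $e_l$ of a given step remain independent over $k_V^p$. Hence $v(\sum_le_ly_l^p)=p\min_lv(y_l)$ for all $y_l\in V$. A point $g\in(\ker q)(V)$ lies in one of the opens $\Spec C$, and by induction the elements of $\widetilde I_j$ have value at least $v(c_0)/p^j$ at $g$. Choose $c$ with $v(c)=v(c_0)/p^n$, and let $H(V)$ be the inverse image of $N'(V/c)$ in $\cG(V)$. The required inclusions hold, and $H$ is parametrized by \ref{lift}.
\end{proof}

\begin{prop}\label{step}
Let $H\subset H_c$ be parametrized, and suppose that $d$ divides both $c$ and $p$. Then $H\cap H_{cd}$ is parametrized.
\end{prop}

\begin{proof}
Let $f\colon Z\to\cG$ parametrize $H$, with $Z$ affine. Choose a basis of $\Lie\cG'$, of cardinality $r$. For a flat $\O$-algebra $S$, the ideal $cS/cdS$ has square zero. So there is a functorial isomorphism of groups
\[
\lambda\colon\ker\big(\cG'(S/cd)\to\cG'(S/c)\big)\xrightarrow{\ \sim\ }(S/d)^r .
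\]
Put $R=\O/d$ and $h=\lambda(q\circ f)\in\O(Z_R)^r$.

Write $Z_k=Z_0\otimes_{k_0}k$, where $k_0\subset k$ is a finitely generated field and $Z_0=\Spec B$ is smooth over $k_0$. The ring $R$ is a henselian local $\mathbb F_p$-algebra with residue field $k$, and $k_0$ is separably generated over $\mathbb F_p$. So the inclusion of $k_0$ lifts to a homomorphism $k_0\to R$. The smooth affine $R$-schemes $Z_R$ and $Z_0\otimes_{k_0}R$ are isomorphic over $k$. As the maximal ideal of $R$ is a nil ideal, they are isomorphic modulo a nilpotent ideal, and hence isomorphic. We identify them.

The components of $h$ are $R$-linear combinations of finitely many elements of $B$. Apply \ref{sums} to these elements. We obtain $u$, $\U$, $W_0$ and $\sigma$, with $h=\ell\circ u$ for an $R$-linear map $\ell\colon\mathbb G_{a,R}^m\to\mathbb G_{a,R}^r$.

Let $W\subset Z^{N+1}$ be a quasi-compact open whose special fibre is $(W_0\times Z_0)_k$, and define
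\[
F\colon W\to\cG,\qquad F(z_1,\dots,z_{N+1})=\sum_af(z_a).
\]
We claim that $F(W(V))=H(V)$ for every test ring $V$. The image is contained in the group $H(V)$. Conversely, let $g\in H(V)$. As $V$ is strictly henselian, we can choose $(z_1,\dots,z_N)\in Z^N(V)$ with reduction in $W_0$. Then $g-\sum_{a\leq N}f(z_a)$ is of the form $f(z_{N+1})$, which proves the claim. Moreover, since $\lambda$ is a homomorphism,
\begin{equation}\label{linear}
\lambda(q(F(w)))=\sum_ah(z_a)=\ell(\sigma(w\bmod d))\qquad\text{for }w=(z_a)\in W(V).
\end{equation}

The scheme $X=\U_R\cap\ker\ell$ is defined by additive polynomials. Let $Y\to X$ be given by \ref{additive}. Since $\sigma$ is smooth, $Y'=W_R\times_{\U_R}Y$ is smooth over $R$. The image of $Y'(V/d)$ in $W(V/d)$ is the zero set of $\ell\circ\sigma$. By \ref{lift} and (\ref{linear}), there is a smooth $\O$-scheme $Z'$ of finite presentation, with a morphism to $W$, such that the image of $Z'(V)$ is $\{w\in W(V):F(w)\in H_{cd}(V)\}$. The composite $Z'\to W\to\cG$ parametrizes $H\cap H_{cd}$.
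\end{proof}

\begin{theo}\label{kernel}
Suppose that $\ker q_K$ is smooth. There are a smooth $\O$-scheme $Z$ of finite presentation and a morphism $Z\to\ker q$ which is surjective on $V$-points for every test ring $V$.
\end{theo}

\begin{proof}
Let $\cD\subset\cG'$ be the schematic closure of $q(\cG_K)$. Then $q$ factors through $\cD$, and $\cG_K\to\cD_K$ is smooth. Choose affine neighbourhoods $X\subset\cG$ and $Y\subset\cD$ of the unit sections with $q(X)\subset Y$. Let $c_1$ be the element which \ref{implicit} attaches to $X\to Y$ and $e=0$.

Take $c$ and $H$ as in \ref{start}, and choose $d$ dividing $c$ and $p$. By \ref{step}, $H\cap H_{cd^i}$ is parametrized for every $i\geq0$. Fix $i$ such that $c_1$ divides $cd^i$, and let $f\colon Z\to\cG$ be a parametrization. The morphism $y=q\circ f$ is zero modulo $c_1$. Replacing $Z$ by a finite disjoint union of affine opens covering its special fibre, we may assume that $Z$ is affine and that $y(Z)\subset Y$.

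Lemma \ref{implicit} gives $Z'\to Z$ and $x\colon Z'\to\cG$ with $q\circ x=q\circ f$. Thus $f-x$ maps $Z'$ to $\ker q$. A point $g\in(\ker q)(V)$ is of the form $f(z)$, and then $y(z)=0$. So $z$ lifts to a point $z'$ with $x(z')=0$, and $g=(f-x)(z')$.
\end{proof}

\section{Existence of N\'eron models}

\subsection{The identity component}

In this subsection $K$ is spherically complete, $\Gamma$ is divisible, $k$ has any characteristic, and $A$ is a principally polarized abelian variety over $K$.

\begin{vide}\label{setup}
Choose $L/K$ and a semiabelian $\O_L$-scheme $\cB$ as in \ref{semistable}. Since $\O_L$ is finite free over $\O$, the Weil restriction $\cG=\Res_{\O_L/\O}\cB$ is a smooth separated commutative group scheme of finite presentation \cite[7.6]{BLR}. By \ref{semiab}, the semilinear action of $\Gal(L/K)$ on $A_L$ extends to $\cB$, so this group acts on $\cG$. Let $\cK$ be the kernel of
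\[
q\colon\cG\to\prod_{\gamma\in\Gal(L/K)}\cG,\qquad x\mapsto(\gamma x-x)_\gamma .
\]
Its generic fibre is $A$. There are a smooth $\O$-scheme $Z$ of finite presentation and a morphism $f\colon Z\to\cK$ which is surjective on points with values in test rings. If $k$ has positive characteristic, this is \ref{kernel}. Otherwise $L/K$ is unramified by \ref{finite}, so $\cK_{\O_L}\simeq\cB$ and we take $Z=\cK$.
\end{vide}

\begin{defi}
A \emph{pointed family} over a test ring $V$ consists of an elementary $V$-scheme $T$, a section $t\in T(V)$ and a $K$-morphism $g\colon T_K\to A$ with $g(t)=0$.
\end{defi}

The fibres of such a $T$ are geometrically integral, so $T\times_VT$ is again elementary. By \ref{finite}(3) and \ref{semiab}, $g$ extends to a morphism $T\otimes_\O\O_L\to\cB$. Hence it extends to $T\to\cG$, and by flatness to a morphism $T\to\cK$, which we still denote by $g$.

\begin{lemm}\label{universal}
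There are an elementary $\O$-scheme $S$, a section $o\in S(\O)$ and a morphism $s\colon S\to\cK$ with the following properties.
\begin{enumerate}
\item $s(o)=0$, and $s_K\colon S_K\to A$ is dominant.
\item Let $(T,t,g)$ be a pointed family over a test ring $V$, and let $V_2$ be the strict henselization of the Gauss ring of $T\times_VT$. The point $g\circ p_1-g\circ p_2\in\cK(V_2)$ belongs to $s(S(V_2))$.
\end{enumerate}
\end{lemm}

\begin{proof}
There is a finite Galois unramified extension $\O_1/\O$ such that the special fibre of $Z_{\O_1}$ is covered by finitely many elementary opens $Z_j$, each of which has a section. Over $\O_1$, put $S_1=\prod_j(Z_j\times Z_j)$ and
\[
s_1\colon S_1\to\cK_{\O_1},\qquad(z_j,z'_j)_j\mapsto\sum_j\big(f(z_j)-f(z'_j)\big).
\]
The diagonal sections give a section of $S_1$ which maps to $0$. Let $S=\Res_{\O_1/\O}S_1$, let $o$ be the corresponding section, and let $s$ be the trace of $s_1$. Thus $S_{\O_1}$ is the product of the conjugates of $S_1$, and $s$ is the sum of the conjugates of $s_1$. Consequently, for an $\O_1$-algebra $V'$ and two points $z,z'$ of the same $Z_j(V')$, we have $f(z)-f(z')\in s(S(V'))$.

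The group $\cK(\O^{\sh})$ is a neighbourhood of $0$ in $A(K^{\sh})$ for the valuation topology, so it is Zariski dense. Therefore the generic fibre of some $Z_j$ dominates $A$. This proves (1).

For (2), fix an embedding of $\O_1$ in $V$. Let $V_1$ be the strict henselization of the Gauss ring of $T$. It is a test ring, so the point $g\in\cK(V_1)$ equals $f(z)$ for some $j$ and some $z\in Z_j(V_1)$. The two projections extend to homomorphisms of $V$-algebras $V_1\to V_2$. They send $z$ to two points of $Z_j(V_2)$, whose images under $f$ are $g\circ p_1$ and $g\circ p_2$.
\end{proof}

\begin{vide}\label{defH}
Let $\O_\eta$ be the intersection of $K(A)$ with the Gauss ring of $S$. It is a valuation ring with value group $\Gamma$, and its residue field $\kappa$ is a subfield of $k(S_k)$. It has a centre $x_\eta\in\cK$, namely the image of the generic point of $S_k$. For an affine open $\Omega\subset\cK$, put
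\[
\cA(\Omega)=\begin{cases}\O(\Omega_K)\cap\O_\eta&\text{if }x_\eta\in\Omega,\\ \O(\Omega_K)&\text{otherwise.}\end{cases}
\]
This defines a quasi-coherent algebra on $\cK$. Indeed, let $x_\eta\in\Omega$ and $b\in\O(\Omega)$. If $b(x_\eta)\neq0$, then $b$ is a unit of $\O_\eta$. If $b(x_\eta)=0$, every element of $\O(\Omega_K)$ is multiplied into $\O_\eta$ by a power of $b$, since the rank is one. In both cases $\cA(\Omega)[1/b]=\cA(\Omega_b)$.

Let $\cH$ be the relative spectrum of $\cA$. It is a flat, separated and quasi-compact $\O$-scheme with generic fibre $A$. If $x_\eta\in\Omega$, then $\cA(\Omega)/c$ embeds in $\O_\eta/c$ for all $c$, and $\cA(\Omega)\otimes k$ embeds in $\kappa$. Since $S_k$ is geometrically integral, so is $\cH_k$.
\end{vide}

\begin{lemm}\label{factor}
\begin{enumerate}
\item Let $X$ be of Gauss type. A morphism $g\colon X\to\cK$ factors through $\cH$ as soon as it does so on some valuation ring dominating the Gauss ring of $X$.
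\item For every pointed family $(T,t,g)$ over a test ring, $g$ extends to a morphism $T\to\cH$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), let $a\in\cA(\Omega)$. The function $g^*a$ is regular on the generic fibre of $g^{-1}(\Omega)$. If this open meets the special fibre, the hypothesis shows that $g^*a$ lies in the Gauss ring. We conclude by \ref{gauss-cons}.

By (1) and the definition of $\O_\eta$, the morphism $s$ factors through $\cH$. By \ref{universal} and (1) again, so does $g\circ p_1-g\circ p_2\colon T\times_VT\to\cK$. Restricting to $T\times\{t\}$ gives (2).
\end{proof}

\begin{lemm}\label{generic}
Let $\Omega\subset\cK$ be an affine open containing $x_\eta$, and $R=\cA(\Omega)$. There is $b\in R\cap\O_\eta^\times$ such that $\Spec R[1/b]$ is elementary.
\end{lemm}

\begin{proof}
We first show that $\O_\eta$ is the Gauss ring of an elementary scheme, by the method of Knaf and Kuhlmann \cite{KK}. The transcendence degree of a residue extension is at most that of the field extension. Apply this to both steps of $K\subset K(A)\subset K(S)$. There is equality for the composite, so $\kappa$ has transcendence degree $\dim A$ over $k$. Being a subfield of $k(S_k)$, it is finitely generated and separable over $k$. Lift a separating transcendence basis to a tuple $x$ in $\O_\eta$. Then $K(A)$ is finite over $K(x)$, and $\O_x=\O_\eta\cap K(x)$ is the Gauss ring of affine space.

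By the stability theorem, a rational function field with the Gauss valuation over a defectless field is defectless \cite[Theorem 1.1]{Kuh}. The extension $\O_\eta/\O_x$ has ramification index one and separable residue extension. So the extension of henselizations $\O_\eta^h/\O_x^h$ is finite \'etale, and $K(A)/K(x)$ is separable. As the rank is one, $\O_\eta\otimes_{\O_x}\O_x^h$ is the product of $\O_\eta^h$ and of finitely many finite separable extensions of the fraction field of $\O_x^h$. It is therefore \'etale over $\O_x^h$, and $\O_\eta$ is \'etale over $\O_x$ by descent. Spreading out, we obtain an elementary $\O$-scheme $\Spec R'$ with Gauss ring $\O_\eta$.

Since the value group of $\O_\eta$ is $\Gamma$, denominators can be scaled to have value $0$. Thus $\O_\eta$ is the localization of $R$ at $\m R$. As $R_K$ is finitely generated, we may also assume, after inverting an element of $R'$ of value $0$, that $R_K\subset R'_K$. Then $R\subset R'_K\cap\O_\eta=R'$. As $R'$ is finitely generated, it is contained in $R[1/b]$ for some $b\in R$ of value $0$. Hence $R[1/b]=R'[1/b]$.
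\end{proof}

\begin{prop}\label{group}
The group law of $A$ extends to $\cH$, and $\cH$ is a smooth group scheme of finite presentation with connected fibres.
\end{prop}

\begin{proof}
Let us check that $\cH\times\cH$ is of Gauss type. It is flat and integral, with irreducible special fibre. Take two rings $R_1,R_2$ and elements $b_1,b_2$ as in \ref{generic}. The maps $R_i/c\to R_i[1/b_i]/c$ are injections of flat $\O/c$-modules, so their tensor product is injective. The spectrum of $R_1[1/b_1]\otimes R_2[1/b_2]$ is elementary, and we conclude by \ref{gauss}.

The morphism $S_k\to\cH_k$ is dominant, so the Gauss ring of $S\times S$ dominates that of $\cH\times\cH$. Apply \ref{universal}(2) to the pointed family $(S,o,s)$ over $\O^{\sh}$. Together with \ref{factor}(1), it shows that the subtraction $\cH\times\cH\to\cK$ factors through $\cH$. The zero section extends as $s(o)$. The group axioms hold because $\cH$ is flat and separated.

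By \ref{generic}, $\cH$ has a smooth open $U$ which meets the special fibre. The subtraction $U\times\cH\to\cH$ is isomorphic to the second projection, so it is smooth. Its restriction to $U\times U$ is surjective on special fibres, because $\cH_k$ is geometrically irreducible. Since $U\times U$ is smooth over $\O$, the scheme $\cH$ is smooth along its special fibre \cite[Tag 05B5]{St}, and hence everywhere. It is quasi-compact and separated, so it is of finite presentation.
\end{proof}

\subsection{The other components}

Here $K$ is again any henselian field of rank one.

\begin{prop}\label{components}
Let $\cH$ be a smooth separated $\O$-group scheme of finite presentation with connected fibres, whose generic fibre is an abelian variety $A$. Suppose that, for every pointed family $(T,t,g)$ over $\O^{\sh}$, the morphism $g$ extends to $T\to\cH$. Then $A$ has a N\'eron model with identity component $\cH$.
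\end{prop}

\begin{proof}
Put $V=\O^{\sh}$ and $\Phi=A(K^{\sh})/\cH(V)$. For $a\in A(K^{\sh})$, let $\cH_a$ be the model of $A_{K^{\sh}}$ obtained from $\cH_V$ by translation by $a$. It depends only on the class of $a$ in $\Phi$. Gluing these models along their generic fibres, one for each class, we get a smooth $V$-scheme $\cN_V$.

If $a\notin\cH(V)$, the point $a$ is closed in $\cH_V$, because the only $V$-subalgebras of $K^{\sh}$ are $V$ and $K^{\sh}$. Its inverse image under subtraction is the graph of the translation by $a$, which is therefore closed in $\cH_V\times\cH_V$. So $\cN_V$ is separated. Let $T$ be an elementary $V$-scheme and $g\colon T_K\to A$ a morphism. There is a section $t\in T(V)$, and the hypothesis applied to $g-g(t)$ shows that $g$ extends to $T\to\cH_{g(t)}$. Hence $\cN_V$ is a N\'eron model over $V$.

It remains to descend to $\O$. Each Galois orbit in $\Phi$ is finite. The union $X_V$ of the corresponding $\cH_a$ is defined over a finite Galois unramified extension of $\O$, over which it carries a descent datum. So it descends to a smooth separated algebraic space $X$ over $\O$, with generic fibre $A$. We show that $X$ is a scheme.

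First, $X_V$ has an affine open $\Omega$ containing all the generic points $\xi_i$ of its special fibre. Indeed, their local rings are distinct valuation rings of rank one of the function field. Their intersection $R$ is semilocal, and they are its localizations at the maximal ideals. The resulting morphism $\Spec R\to X_V$ factors through $\Spec R'$ for a finitely generated $V$-subalgebra $R'\subset R$, which is of finite presentation by \cite[3.4.7]{RG}. The local ring of $R'$ at the image of $\xi_i$ dominates $\O_{X_V,\xi_i}$ and is contained in it, so they are equal. By prime avoidance, $\Spec R'\to X_V$ is a local isomorphism on a principal open containing these images. Being birational and separated, it is an open immersion there. This gives $\Omega$.

Let $x$ be a closed point of $X_k$. The set of points of $X_V$ above $x$ is finite, and $\Omega$ is dense in the special fibre. As the reductions of the points of $\cH(V)$ are Zariski dense in the special fibre of $\cH_V$, some translate $\Omega+h$ with $h\in\cH(V)$ contains this set. This translate is defined over a finite Galois unramified extension of $\O$. The intersection of its conjugates is affine and descends to an affine neighbourhood of $x$. So $X$ is a scheme.

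Gluing the schemes $X$ along $A$ gives a smooth separated model $\cN$ whose base change to $V$ is $\cN_V$. By uniqueness of extensions, the mapping property descends from $V$ to $\O$.
\end{proof}

\subsection{Existence and its obstruction}

\begin{theo}\label{main}
Let $K$ be a spherically complete field of rank one with divisible value group, and let $A$ be an abelian variety over $K$.
\begin{enumerate}
\item $A$ has a N\'eron model $\cN$, and its identity component $\cN^0$ is of finite presentation.
\item Let $K'/K$ be a henselian valued extension of rank one, with valuation ring $\O'$ and with residue field separable over $k$. Then $A_{K'}$ has a N\'eron model, whose identity component is $\cN^0\otimes_\O\O'$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose first that $A$ is principally polarized, and let $\cH$ be the group scheme of \ref{group}. The strict henselization of $\O'$ is a test ring. By \ref{factor}(2), $\cH\otimes\O'$ satisfies the hypothesis of \ref{components} over $K'$. This gives both assertions, the first being the case $K'=K$.

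In general, $A$ is a direct factor of $(A\times A^t)^4$, which is principally polarized by Zarhin's trick \cite{Zar}. The idempotent endomorphism with image $A$ extends to the N\'eron model of this product, over $\O$ and over $\O'$. Its fixed locus is a direct factor of that model. It is therefore smooth and separated, and it has the mapping property for $A$. The assertions on identity components pass to direct factors.
\end{proof}

\begin{prop}\label{obstruction}
Let $K$ be henselian of rank one, $L/K$ a finite separable extension and $\cE$ an elliptic curve over $\O$. If $A=\Res_{L/K}\cE_L$ has a N\'eron model, then $\O_L$ is finite over $\O$. If in addition $\Gamma$ is not discrete, then $[k_L:k]=[L:K]$.
\end{prop}

\begin{proof}
A basis of $\Lie\cE$ identifies $\Lie A$ with $L$. Let $\cN$ be the N\'eron model. Its Lie algebra is a finitely generated $\O$-submodule of $L$, and we show that it equals $\O_L$.

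Let $T\subset\cN$ be an elementary neighbourhood of the unit section. By \ref{semiab}, the canonical homomorphism $A_L\to\cE_L$ extends to $T_{\O_L}\to\cE_{\O_L}$. Taking tangent spaces gives $\Lie\cN\subset\O_L$. Conversely, $\O_L$ is the union of its finitely generated $\O$-subalgebras $R$ with fraction field $L$, and these are finite free over $\O$. Each $\Res_{R/\O}\cE_R$ is a smooth model of $A$ with Lie algebra $R$. It maps to $\cN$, so $R\subset\Lie\cN$.

Thus $\O_L$ is free of rank $[L:K]$. If $\Gamma$ is not discrete, it is dense in $\R$, and $\m\O_L$ is the maximal ideal of $\O_L$. The last assertion follows.
\end{proof}

Elliptic curves over $\O$ always exist, since one can lift a Weierstrass equation from $k$.

\begin{theo}\label{criterion}
Let $K$ be a spherically complete field of rank one. Every abelian variety over $K$ has a N\'eron model if and only if $\Gamma$ is discrete or divisible.
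\end{theo}

\begin{proof}
The condition is sufficient by N\'eron's theorem \cite{BLR} and by \ref{main}. Suppose that $\Gamma$ is neither discrete nor divisible. Choose a prime $l$ and a non-zero $a\in\m$ with $v(a)\notin l\Gamma$. The roots of $T^l+aT+a$ have value $v(a)/l$, so this polynomial is irreducible. Its derivative is non-zero. It therefore defines a separable extension $L$ of degree $l$ with $k_L=k$, and \ref{obstruction} gives an abelian variety with no N\'eron model.
\end{proof}

\begin{coro}\label{perfect}
Let $K$ be a henselian field of rank one with perfect residue field. Every abelian variety over $K$ has a N\'eron model if and only if $\Gamma$ is discrete or every finite separable extension of $K$ is unramified.
\end{coro}

\begin{proof}
The condition is necessary by \ref{obstruction}, and the discrete case is N\'eron's theorem. Suppose that all finite separable extensions are unramified. As in \ref{main}, we may assume that $A$ is principally polarized. The extension $L$ of \ref{semistable} is unramified, so the construction of $\cK$ in \ref{setup} applies and gives a semiabelian model of $A$ over $\O$. We conclude by \ref{semiab} and \ref{components}.
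\end{proof}

\begin{rema}\label{open}
Theorem \ref{main} applies to the Hahn fields $k((t^\Q))$ for every field $k$, and to the maximal immediate extensions of any field of rank one with divisible value group. For a henselian field of rank one which is not discretely valued, \ref{obstruction} gives two necessary conditions for all N\'eron models to exist: $\Gamma$ is divisible, and finite separable extensions have no defect. We do not decide whether these conditions suffice when $k$ is imperfect and $K$ is not spherically complete. Valuations of higher rank are not treated here.
\end{rema}

\begin{thebibliography}{BGR84}

\bibitem[And00]{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000), 291--303.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren 261, Springer, 1984.

\bibitem[BL84]{BL} S.~Bosch, W.~L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties II}, Invent. Math. 78 (1984), 257--297.

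\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Ergebnisse 21, Springer, 1990.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem[DK02]{DK} L.~van den Dries, F.-V. Kuhlmann, \emph{Images of additive polynomials in $\mathbb F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. 45 (2002), 71--79.

\bibitem[Edi92]{Edi} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.

\bibitem[EGA IV]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Elk73]{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 553--603.

\bibitem[FC90]{FC} G.~Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Ergebnisse 22, Springer, 1990.

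\bibitem[Hal23]{Hal} Y.~Halevi, \emph{Models of Abelian varieties over valued fields, using model theory}, arXiv:2303.15829.

\bibitem[HR19]{HR} E.~Hrushovski, S.~Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. 25 (2019).

\bibitem[KW26]{KW} S.~Kaib, A.~Werner, \emph{Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models}, arXiv:2610.01354.

\bibitem[KK05]{KK} H.~Knaf, F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 833--846.

\bibitem[Kuh10]{Kuh} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010), 5697--5727.

\bibitem[Ray70]{Ray} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[RG71]{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

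\bibitem[Stacks]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Won79]{Won} W.~M. Wonham, \emph{Linear multivariable control: a geometric approach}, second edition, Springer, 1979.

\bibitem[Zar85]{Zar} Yu.~G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. 79 (1985), 309--321.

\end{thebibliography}
\end{document}
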